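\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ETNC}{\mathrm{ETNC}}
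\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\rel}{\mathrm{rel}}

\title{Fitting invariants and annihilators of wild kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite Galois extension $L/K$ of number fields with group $G$, a
prime $p$ and an integer $r>1$. From the values of Artin $L$-series at $s=r$
we construct a fractional Galois ideal, and we deduce from the equivariant
Tamagawa number conjecture that it equals the Fitting invariant of the
$p$-adic wild kernel, up to a smoothing on at most one block of $\Z_p[G]$.
Schneider's conjecture is not needed and $p=2$ is allowed. This strengthens
an annihilation theorem of Nickel, and it is unconditional for all $r$ and
$p$ if $L/\Q$ is abelian. Under a condition on $[L(\mu_p):L]$ we also
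determine the full annihilator of the wild kernel in $\Z_p[G]$. Here $G$ and
the signature of $L$ are arbitrary, and the Tamagawa number conjecture is
needed only for abelian extensions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite Galois extension $L/K$ of number fields with group $G$, a prime
$p$ and an integer $r>1$. Choose a finite set $S$ of places of $K$ that
contains the archimedean, the $p$-adic and the ramified places. Banaszak's
$p$-adic wild kernel \cite{Ba} is the finite $\Z_p[G]$-module
\[
 W = \ker\Big(H^2(\cO_{L,S},\Z_p(r)) \longrightarrow
 \bigoplus_{w\in S(L)} H^2(L_w,\Z_p(r))\Big).
\]
It is an analogue of the class group in higher $K$-theory, and in view of
Stickelberger's theorem one expects $L$-values to provide annihilators of
$W$. For abelian extensions of totally real fields and even $r$, Barrett
\cite{Bar} made a precise conjecture in terms of the values at $s=r$.
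Annihilators that come from $p$-adic $L$-functions have been studied by
Barrett and Burns \cite{BB} and by Burns and Macias Castillo \cite{BMC}.

Nickel \cite{Ni} treated arbitrary $L/K$ and $r$. For odd $p$, and under the
conjectures of Gross and of Schneider \cite{Sch}, he defined a fractional
Galois ideal $\mathcal J_r^S$ and conjectured that
\begin{equation}\label{eq:Nickel}
 \Nrd(x)\cdot\mathcal H_p(G)\cdot\mathcal J_r^S\subseteq\Ann_{\Z_p[G]}(W)
\end{equation}
whenever $x\in\Z_p[G]$ annihilates $\Z_p(r-1)_{G_L}$. Here $\Nrd$ is the
reduced norm and $\mathcal H_p(G)$ is the denominator ideal. His main result
\cite[Theorems 6.5 and 7.13]{Ni} is that \eqref{eq:Nickel} follows from
Schneider's conjecture together with the $p$-part of the equivariant Tamagawa
number conjecture (ETNC) of Burns and Flach \cite{BF1} for the pair
$(h^0(\Spec(L))(r),\Z[G])$. Schneider's conjecture is open even for $L=\Q$.
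So for $L$ abelian over $\Q$, where the ETNC is a theorem, one obtains
\eqref{eq:Nickel} for a given odd $p$ in general only for almost all $r$
\cite[Corollary 7.14]{Ni}.

We remove Schneider's conjecture and the restriction on $p$, and we replace
the containment by an equality. We define, unconditionally, a fractional
Galois ideal $\fJ_r^S$ which contains $\mathcal J_r^S$ whenever the latter is
defined. Its construction uses the same data as that of $\mathcal J_r^S$,
namely $L$-values, $K_{2r-1}(\cO_L)$ and its localization, the regulator and
the Bloch--Kato exponential. Our main result, Theorem \ref{thm:main}, says
that the ETNC alone implies
\begin{equation}\label{eq:intro-fit}
 \fJ_r^S=\Fit_{\Z_p[G]}(W)
\end{equation}
on every block of $\Z_p[G]$ on which the cyclic group $\Z_p(r-1)_{G_L}$
vanishes. On all blocks, a corresponding equality holds for the wild kernel
modified at auxiliary primes, and \eqref{eq:Nickel} holds with $\fJ_r^S$ in
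place of $\mathcal J_r^S$. If $L/\Q$ is abelian, all this is unconditional
for every $r>1$ and every $p$. The index of $\mathcal J_r^S$ in $\fJ_r^S$ is
unbounded already for $L=\Q$ and $p=37$ (Example \ref{ex:37}).

The Fitting invariant does not account for all annihilators, so we go on to
determine the annihilator itself. Suppose that $[L(\mu_p):L]$ divides none of
$r-1$, $r$ and $2r-1$; for instance, $p$ may be any prime larger than $2r$
that is unramified in $L$. To each $g\in G$ and each prime $w$ in an explicit
Chebotarev set we attach a number $\delta_w(g)$. It is a linear combination
of ratios of abelian $L$-values at $s=r$, each divided by a regulator.
Theorem \ref{thm:ann} states that
\begin{equation}\label{eq:intro-ann}
 \Ann_{\Z_p[G]}(W)=\Big\{\sum_{g}y_g g\in\Z_p[G] \ \Big|\
 \sum_{g}y_g\delta_w(g)\in\Z_p \text{ for all } w\Big\},
\end{equation}
and it gives the order of $yW$ for every $y\in\Z_p[G]$. No denominator ideal
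occurs, and non-central annihilators are included. Although $G$ is arbitrary,
the proof uses the ETNC only for abelian extensions. Again the result is
unconditional if $L/\Q$ is abelian. We stress that we prove no new case of
the ETNC, and that we do not obtain \eqref{eq:intro-ann} for the excluded
primes.

The closest earlier result of the shape \eqref{eq:intro-fit} is due to Burns,
Kurihara and Sano \cite{BKS}. For abelian $G$ and odd $p$ they derive from
the ETNC the Fitting ideals of smoothed versions of the groups
$H^2(\cO_{L,S},\Z_p(j))$, rather than of the wild kernel. From their work and
from \cite{BMC,BST} we take the method of reading off minors from a zeta
element. Syzygies are used to compute Fitting ideals of class groups by
Atsuta and Kataoka \cite{AK}. What we add is a Selmer complex, in the sense
of Nekov\'a\v r \cite{Nek}, whose local condition is a free module mapping
\emph{onto} the local cohomology in degree one. This complex is always
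perfect, its second cohomology is exactly $W$, and its first cohomology is an
explicit lattice whose rank does not depend on Schneider's conjecture. The
numbers $\delta_w(g)$ are Kolyvagin derivatives divided by the underived
$L$-value. That such derivatives of Stickelberger elements detect the finer
structure of minus class groups is an idea of Kolyvagin and Rubin which was
developed by Kurihara \cite{Ku1,Ku2}; see Popescu and Yin \cite{PY} for
related conjectures on even $K$-groups.

The plan of the paper is the following. In \S\ref{sec:cohomology} and
\S\ref{sec:algebra} we collect what we need on \'etale cohomology and on
Fitting invariants. In \S\ref{sec:LTC} we introduce the Selmer complexes and
reformulate the ETNC without Schneider's conjecture. In \S\ref{sec:Fitting}
we define $\fJ_r^S$, compare it with $\mathcal J_r^S$ and prove the main
theorem. The annihilator is determined in \S\ref{sec:ann}.

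\subsection*{Notation and conventions}
Modules are left modules, and $\zeta(\Lambda)$ is the centre of a ring
$\Lambda$. We put $\Lambda=\Z_p[G]$ throughout. We fix an isomorphism
$\C\simeq\C_p$ and treat it as an identification. A subscript $\Q_p$ or
$\C_p$ indicates extension of scalars from $\Z_p$. The fibre of a morphism
$f$ of complexes is $\fib(f)=\mathrm{cone}(f)[-1]$, and $C/p^m$ means
$C\otimes^{\mathbb L}\Z/p^m$.

\section{\'Etale cohomology of rings of integers}\label{sec:cohomology}

\subsection{The setup}\label{subsec:setup}
Let $L/K$, $G$, $p$, $r$ and $S$ be as in the introduction. If $F$ is a
finite extension of $K$, then $S(F)$ is the set of places of $F$ above $S$.
We put
\[
 R\Gamma_S=R\Gamma(\cO_{L,S},\Z_p(r)),\qquad
 R\Gamma_{\loc}=\bigoplus_{w\in S(L)}R\Gamma(L_w,\Z_p(r)).
\]
By Shapiro's lemma we realize these as complexes of $\Lambda$-modules, using
continuous cochains over $K$ and its completions with values in the induced
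module. Let $R\Gamma_c$ be the fibre of
$\loc:R\Gamma_S\to R\Gamma_{\loc}$. We write $H^i$, $P^i$ and $H^i_c$ for
the cohomology groups of $R\Gamma_S$, $R\Gamma_{\loc}$ and $R\Gamma_c$.
Finally, we set
\[
 B_k=\Big(\bigoplus_{L\hookrightarrow\C}(2\pi i)^k\Z\Big)^{+}\otimes\Z_p,
 \qquad Y=B_r\oplus B_{r-1},
\]
where $+$ denotes the invariants under complex conjugation. If $p$ is odd,
then $Y$ is free over $\Lambda$ of rank $[K:\Q]$.

The following facts are standard; see \cite[\S\S 2--3]{Ni} for odd $p$, and
\cite[Chapter VI]{We}, \cite[Chapters VII and VIII]{NSW}, \cite[\S 3]{BK} and
\cite{Fl1} in general.
\begin{enumerate}
\item The group $H^0$ vanishes, $H^1$ and $P^1$ are finitely generated, and
$H^2$ and $P^2$ are finite. The torsion subgroup $H^0(L,\Q_p/\Z_p(r))$ of
$H^1$ injects into $P^1$.
\item The Chern character identifies $K_{2r-1}(\cO_L)\otimes\Q_p$ with
$H^1_{\Q_p}$. For odd $p$ one has $H^1=K_{2r-1}(\cO_L)\otimes\Z_p$.
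\item One has $P^0=B_r$, and the Bloch--Kato exponential is an isomorphism
$\exp:L\otimes_{\Q}\Q_p\to P^1_{\Q_p}$.
\item The map $H^i\to P^i$ is bijective for $i\geq3$. The cokernel of
$H^2\to P^2$ is $H^3_c\simeq\Z_p(r-1)_{G_L}$, and $H^2(L_w,\Z_p(r))$ maps
onto it for each finite $w\in S(L)$.
\item The complex $R\Gamma_c$ is perfect over $\Lambda$, and so is the part
of $R\Gamma_{\loc}$ above any finite place of $K$. These complexes are
compatible with derived base change to quotients of $G$.
\end{enumerate}
Schneider's conjecture is the assertion that $H^1\to P^1$ is injective. We
never assume it, except when we compare with \cite{Ni}.

\subsection{Wild kernels}
We have $W=\ker(H^2\to P^2)$. For odd $p$ this is the group
$K^w_{2r-2}(\cO_{L,S})_p$ of \cite{Ni}; for $p=2$ we take the \'etale
description as the definition. If $T$ is a finite set of places of $K$
disjoint from $S$, the \emph{$T$-modified wild kernel} is
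\[
 W_T=\ker\big(H^2(\cO_{L,S\cup T},\Z_p(r))\to P^2\big).
\]
For $v\in T$ let $\phi_v\in G$ be a Frobenius element and $N(v)$ the norm of
$v$. The localization sequence gives an exact triangle
\begin{equation}\label{eq:localization}
 R\Gamma_S\to R\Gamma_{S\cup T}\to U_T[-2],\qquad
 U_T=\bigoplus_{v\in T}\Lambda/\Lambda(1-\phi_vN(v)^{1-r}).
\end{equation}

\section{Perfect complexes and Fitting invariants}\label{sec:algebra}

\subsection{Perfect complexes}
The reduced norm identifies $K_1(\C_p[G])$ with $\zeta(\C_p[G])^{\times}$,
and the boundary map $\partial:\zeta(\C_p[G])^\times\to K_0(\Lambda,\C_p)$
has kernel $\Nrd(K_1(\Lambda))=\Nrd(\Lambda^\times)$. A perfect complex $C$
together with a trivialization of the virtual object $[C_{\C_p}]$ has a
refined Euler characteristic in $K_0(\Lambda,\C_p)$; see \cite{BrB}. If $C$
has finite cohomology, we use the trivialization given by acyclicity and
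write $\chi_\Lambda(C)$. This is additive in exact triangles. We normalize as
in \cite{Ni}, so that a complex $a:\Lambda^k\to\Lambda^k$ in degrees $1$ and
$2$ with finite cohomology has Euler characteristic $\partial(\Nrd(a))$.

\begin{lemma}\label{lem:extend}
\begin{enumerate}
\item Let $X\subseteq X'$ be finitely generated $\Lambda$-modules such that
$X'/X$ is torsion-free. Every homomorphism from $X$ to a finitely generated
projective module extends to $X'$.
\item Let $C$ be perfect and acyclic outside degrees $1,\dots,k$, and let
$H^1(C)$ be torsion-free. Then $C$ is represented by finitely generated
projective modules in degrees $1,\dots,k$, and every homomorphism
$H^1(C)\to\Lambda^n$ is induced by a morphism $C\to\Lambda^n[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) note that
$\Ext^1_\Lambda(X'/X,\Lambda)\simeq\Ext^1_{\Z_p}(X'/X,\Z_p)=0$. For (ii) take
a bounded projective representative that ends in degree $k$, and truncate it
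in degree $1$. The new term $Q^1$ is torsion-free and of finite projective
dimension, hence projective. Now apply (i) to $H^1(C)\subseteq Q^1$.
\end{proof}

\subsection{Noncommutative Fitting invariants}
Let $X$ be a finite $\Lambda$-module. We write $\Fit_\Lambda(X)$ for the
$\zeta(\Lambda)$-submodule of $\zeta(\Q_p[G])$ generated by the reduced norms
of all square matrices over $\Lambda$ whose cokernel surjects onto $X$. These
matrices are precisely the maximal square submatrices of presentations of
$X$. So $\Fit_\Lambda(X)$ is the maximal Fitting invariant of Johnston and
Nickel \cite[\S 3.5]{JN}, and it is the usual Fitting ideal if $G$ is
abelian. If $e\in\Lambda$ is a central idempotent, then $e\Fit_\Lambda(X)$
depends only on $eX$.

A square matrix $a$ has a generalized adjoint $a^*$ with
$aa^*=a^*a=\Nrd(a)$, and $\mathcal H_p(G)$ consists of those
$z\in\zeta(\Lambda)$ for which $za^*$ has entries in $\Lambda$ whenever $a$
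has \cite[\S\S 7.1--7.2]{Ni}. Hence
\begin{equation}\label{eq:fit-ann}
 \mathcal H_p(G)\cdot\Fit_\Lambda(X)\subseteq\Ann_\Lambda(X).
\end{equation}

\begin{lemma}\label{lem:fit}
Let $a:\Lambda^{k+n}\to\Lambda^k$ have cokernel $X$, and let
$a_j:\Lambda^{k+n+j}\to\Lambda^k$ be its extension by zero. Then
$\Fit_\Lambda(X)$ is generated by the reduced norms of the endomorphisms
$(a_j,\Phi)$ of $\Lambda^{k+n+j}$, where $j\ge0$ and
$\Phi\in\Hom_\Lambda(\Lambda^{k+n+j},\Lambda^{n+j})$.
\end{lemma}

\begin{proof}
The cokernel of $(a_j,\Phi)$ surjects onto $X$. Conversely, suppose that the
cokernel of $b:\Lambda^s\to\Lambda^s$ surjects onto $X$. Extend $b$ to a
presentation $a':\Lambda^s\oplus\Lambda^t\to\Lambda^s$ of $X$, and let
$\Phi'$ be the projection onto $\Lambda^t$. Then $\Nrd(a',\Phi')=\Nrd(b)$.

As $\Lambda$ is semiperfect, a presentation of $X$ is the direct sum of the
minimal projective presentation and of complexes $\id:Q\to Q$ and $Q'\to0$.
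By the Krull--Schmidt theorem, $a$ and $a'$ therefore become isomorphic after
adding copies of $\id:\Lambda\to\Lambda$ and of $\Lambda\to0$. Modulo
$\Nrd(\Lambda^\times)$, adding or removing a summand of the first kind does
not change the reduced norm. Neither does adding a summand of the second
kind, if we extend $\Phi'$ by the identity. So $\Nrd(b)=\Nrd(a_j,\Phi)$ for
some $j\geq1$ and some $\Phi$, up to a factor in $\Nrd(\Lambda^\times)$ which
can be absorbed into $\Phi$.
\end{proof}

\section{The leading term conjecture at $s=r$}\label{sec:LTC}

\subsection{The equivariant Tamagawa number conjecture}
Let $L_S(r)\in\zeta(\C_p[G])^\times$ be the element whose components are the
$S$-truncated Artin $L$-values $L_S(r,\chi)$. Beilinson's regulator gives an
isomorphism $\rho:H^1_{\C_p}\to(B_{r-1})_{\C_p}$, and the complex embeddings
of $L$ give an isomorphism $\iota:L\otimes_\Q\C_p\to Y_{\C_p}$. We put
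\[
 \lambda=\exp\circ\,\iota^{-1}\circ(\id\oplus\rho):
 (P^0\oplus H^1)_{\C_p}\stackrel{\simeq}{\longrightarrow}P^1_{\C_p}.
\]
The triangle that defines $R\Gamma_c$ and the map $\lambda$ induce a
trivialization
\begin{equation}\label{eq:trivialization}
 [(R\Gamma_c)_{\C_p}]\simeq[(P^0\oplus H^1)_{\C_p}]^{-1}\boxtimes[P^1_{\C_p}]
 \simeq\mathbf 1 .
\end{equation}
Let $\Omega_S\in K_0(\Lambda,\C_p)$ be the resulting refined Euler
characteristic. The $p$-part of \cite[Conjecture 4(iv)]{BF1} for the pair
$(h^0(\Spec(L))(r),\Z[G])$, with respect to our isomorphism $\C\simeq\C_p$,
is the equality
\begin{equation}\label{eq:ETNC}
 \Omega_S=\partial(L_S(r)).
\end{equation}
We denote it by $\ETNC(L/K)$. Burns and Flach use untruncated $L$-values, and
they trivialize certain acyclic complexes at the finite places in $S$ by the
identity map instead of by acyclicity. These two differences cancel, as is
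explained in the proof of \cite[Theorem 6.5]{Ni}; that comparison is local
and does not involve Schneider's conjecture.

\begin{remark}
The signs of the maps involved are immaterial, even if $p=2$. Indeed,
$(B_k)_{\Q_p}$ is a direct sum of modules $\Q_p[G](1\pm c)$ with $c\in G$ and
$c^2=1$, and on such a module $-1$ has reduced norm
$\Nrd(\mp c)\in\Nrd(\Lambda^\times)$.
\end{remark}

\begin{theorem}[{\cite{BG,BF2,Fl2}}]\label{thm:abelian}
If $L/\Q$ is abelian, then $\ETNC(L/K)$ holds for all $r>1$ and all primes
$p$.
\end{theorem}

\subsection{A perfect Selmer complex}\label{subsec:Selmer}
Let $\pi:\Lambda^n\to P^1$ be a homomorphism with finite cokernel. Since
$\Lambda^n$ is free, $\pi$ lifts to a map of complexes
$\Lambda^n[-1]\to R\Gamma_{\loc}$, which is unique up to homotopy. We define
\[
 C_\pi=\fib\big(R\Gamma_S\oplus\Lambda^n[-1]
 \xrightarrow{\ \loc-\pi\ }R\Gamma_{\loc}\big),\qquad N_\pi=H^1(C_\pi).
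\]

\begin{prop}\label{prop:Selmer}
\begin{enumerate}
\item The complex $C_\pi$ is perfect and acyclic outside degrees $1$, $2$ and
$3$, and $H^3(C_\pi)=H^3_c$.
\item The group $H^2(C_\pi)$ is finite. It equals $W$ if $\pi$ is surjective.
\item There is an exact sequence
\begin{equation}\label{eq:N}
 0\to P^0\to N_\pi\to H^1\oplus\Lambda^n\xrightarrow{\ \loc-\pi\ }P^1 .
\end{equation}
Both $N_\pi$ and $N_\pi/P^0$ are torsion-free, and
$(N_\pi)_{\Q_p}\simeq\Q_p[G]^n$.
\end{enumerate}
\end{prop}

\begin{proof}
The exact triangle
\begin{equation}\label{eq:triangle}
 R\Gamma_c\to C_\pi\to\Lambda^n[-1]
\end{equation}
gives (i). The cohomology sequence of the defining triangle of $C_\pi$ starts
with \eqref{eq:N} and continues with $P^1\to H^2(C_\pi)\to H^2\to P^2$, which
proves (ii). The kernel of $\loc-\pi$ is torsion-free because $\loc$ is
injective on the torsion of $H^1$. The last claim follows from \eqref{eq:N},
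the existence of $\lambda$ and the Noether--Deuring theorem.
\end{proof}

If $p$ is odd, then $P^0$ is projective, so Lemma \ref{lem:extend}(i)
provides a retraction $N_\pi\to P^0$. In this case $N_\pi$ is simply the
direct sum of $B_r$ and the fibre product of $K_{2r-1}(\cO_L)\otimes\Z_p$ and
$\Lambda^n$ over $P^1$.

\subsection{Regulators}
Put $V=(P^0\oplus H^1)_{\C_p}$. The choice of a retraction
$s:(N_\pi)_{\C_p}\to P^0_{\C_p}$ turns \eqref{eq:N} into a short exact
sequence
\[
 0\to(N_\pi)_{\C_p}\to V\oplus\C_p[G]^n\stackrel{q}{\longrightarrow}
 P^1_{\C_p}\to0,
\]
where $q(z_0,z_1,y)=\loc(z_1)-\pi(y)$. Given a homomorphism
$\Phi:(N_\pi)_{\C_p}\to\C_p[G]^n$, we extend it to a map $\tilde\Phi$ on the
middle term and set
\[
 \Reg(\Phi)=\Nrd\big((\lambda^{-1}q,\tilde\Phi)\mid V\oplus\C_p[G]^n\big)
 \in\zeta(\C_p[G]).
\]
Other choices of $s$ and $\tilde\Phi$ change this endomorphism by unipotent
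automorphisms, so $\Reg(\Phi)$ is well defined. It is invertible if $\Phi$ is
bijective, and for every endomorphism $\beta$ of $\C_p[G]^n$ we have
\begin{equation}\label{eq:reg-scale}
 \Reg(\beta\circ\Phi)=\Nrd(\beta)\Reg(\Phi).
\end{equation}

\begin{lemma}\label{lem:special}
Let $p$ be odd. Suppose that $\Lambda^n=Y\oplus\Lambda^k$, and let $\eta$ be
the restriction of $\pi$ to $Y$. Let $\Phi:N_\pi\to B_r\oplus
B_{r-1}\oplus\Lambda^k$ be the map whose components are a retraction
$s:N_\pi\to P^0$, the map induced by some $h\in\Hom_\Lambda(H^1,B_{r-1})$,
and the projection to $\Lambda^k$. Then
\[
 \Reg(\Phi)=\Nrd\big((\id\oplus h)\lambda^{-1}\eta\mid Y_{\C_p}\big).
\]
\end{lemma}

\begin{proof}
We use $s$ in the definition and take
$\tilde\Phi(z_0,z_1,y,y')=(z_0,h(z_1),y')$. The resulting endomorphism is
block triangular. One block is the identity of $\C_p[G]^k$, and the other is
the endomorphism
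$\left(\begin{smallmatrix}*&-\lambda^{-1}\eta\\
\id\oplus h&0\end{smallmatrix}\right)$ of $V\oplus Y_{\C_p}$.
\end{proof}

\subsection{A reformulation of the conjecture}
The next result takes the place of \cite[Theorem 6.5]{Ni}.

\begin{theorem}\label{thm:LTC}
Let $\Phi:N_\pi\to\Lambda^n$ be injective, and let $C_{\pi,\Phi}$ be the
fibre of any morphism $C_\pi\to\Lambda^n[-1]$ that induces $\Phi$. Then
$C_{\pi,\Phi}$ is perfect with finite cohomology, and $\ETNC(L/K)$ holds if
and only if
\[
 \chi_\Lambda(C_{\pi,\Phi})=\partial\big(L_S(r)\Reg(\Phi)\big).
\]
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{prop:Selmer}. By
\eqref{eq:triangle} and the definition of $C_{\pi,\Phi}$, both $[R\Gamma_c]$
and $[C_{\pi,\Phi}]$ are isomorphic over $\Lambda$ to
$[C_\pi]\boxtimes[\Lambda^n]$. Over $\C_p[G]$ this object becomes
$[(N_\pi)_{\C_p}]^{-1}\boxtimes[\C_p[G]^n]$. The trivialization that comes
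from the acyclicity of $(C_{\pi,\Phi})_{\C_p}$ is induced by $\Phi$. The
triangle defining $R\Gamma_c$ embeds into the one defining $C_\pi$, with
quotient $\Lambda^n[-1]=\Lambda^n[-1]\to0$. So \eqref{eq:trivialization}
corresponds to the trivialization given by \eqref{eq:N} and $\lambda$. By the
definition of $\Reg$, the latter is induced by any isomorphism
$t:(N_\pi)_{\C_p}\to\C_p[G]^n$ with $\Reg(t)=1$. Therefore
\[
 \chi_\Lambda(C_{\pi,\Phi})-\Omega_S=\partial(\Nrd(\Phi t^{-1}))
 =\partial(\Reg(\Phi)).\qedhere
\]
\end{proof}

\section{Fitting invariants of wild kernels}\label{sec:Fitting}

\subsection{A larger fractional Galois ideal}

\begin{definition}
We let $\fJ_r^S$ be the $\zeta(\Lambda)$-submodule of $\zeta(\C_p[G])$
generated by the elements $L_S(r)\Reg(\Phi)$, where $\pi:\Lambda^n\to P^1$
runs over all surjections and $\Phi$ over $\Hom_\Lambda(N_\pi,\Lambda^n)$.
\end{definition}

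By Proposition \ref{prop:Selmer}(iii), $\fJ_r^S$ always contains invertible
elements.

\begin{remark}\label{rem:stable}
It suffices to use one surjection $\pi$ and its extensions by zero
$\pi_j:\Lambda^{n+j}\to P^1$. Indeed, $N_{\pi_j}=N_\pi\oplus\Lambda^j$ and
$\Reg(\Phi\oplus\id)=\Reg(\Phi)$. After extension by zero, two surjections
$\pi$ and $\pi'$ both differ from $\pi+\pi'$ by an automorphism of
$\Lambda^{n+n'}$. Such an automorphism changes $\Reg$ by an element of
$\Nrd(\Lambda^\times)$, which can be absorbed into $\Phi$.
\end{remark}

\begin{prop}\label{prop:compare}
Let $p$ be odd. For all $\eta\in\Hom_\Lambda(Y,P^1)$ and
$h\in\Hom_\Lambda(H^1,B_{r-1})$ we have
\begin{equation}\label{eq:special}
 L_S(r)\cdot\Nrd\big((\id\oplus h)\lambda^{-1}\eta\big)\in\fJ_r^S .
\end{equation}
If the conjectures of Gross and Schneider hold, so that $\mathcal J_r^S$ is
defined, then $\mathcal J_r^S\subseteq\fJ_r^S$.
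\end{prop}

\begin{proof}
For the first claim extend $\eta$ to a surjection $Y\oplus\Lambda^k\to P^1$
and apply Lemma \ref{lem:special}.

The definition of $\mathcal J_r^S$ in \cite[\S 7.3]{Ni} starts from
isomorphisms $\alpha:L\otimes_\Q\Q_p\to Y_{\Q_p}$ and
$\phi:(B_{r-1})_{\Q_p}\to H^1_{\Q_p}$ which are defined over $\Q$. The ideal
is generated by the elements
\[
 L_S(r)\cdot\Nrd(\gamma)\cdot\Nrd(\delta)\cdot
 \Nrd\big(\iota^{-1}(\id\oplus\rho\phi)\alpha\big)^{-1}.
\]
Here $\gamma$ is an endomorphism of $Y_{\Q_p}$ such that
$\exp\alpha^{-1}\gamma$ maps $Y$ into the image of $P^1$. Moreover, $\delta$
is an endomorphism of $(B_{r-1})_{\Q_p}$ such that $\delta\phi^{-1}\sigma$
maps $P^1$ into $B_{r-1}$ for some left inverse $\sigma$ of
$\loc:H^1_{\Q_p}\to P^1_{\Q_p}$. (Nickel uses Borel's regulator $2\rho$,
which makes no difference for odd $p$.) Lift $\exp\alpha^{-1}\gamma$ to
$\eta:Y\to P^1$, and put $h=\delta\phi^{-1}$. Since
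$h=\delta\phi^{-1}\sigma\circ\loc$, it maps $H^1$ into $B_{r-1}$. Now
\[
 (\id\oplus h)\lambda^{-1}\eta
 =(\id\oplus\delta)(\id\oplus\rho\phi)^{-1}\iota\,\alpha^{-1}\gamma ,
\]
so the above generator is the element \eqref{eq:special}.
\end{proof}

\subsection{The relation to the wild kernel}

\begin{theorem}\label{thm:main}
Let $L/K$ be a finite Galois extension of number fields with group $G$, let
$r>1$, and let $p$ be any prime. Suppose that $\ETNC(L/K)$ holds. Then
$\fJ_r^S\subseteq\zeta(\Q_p[G])$, and the following statements are true.
\begin{enumerate}
\item For every finite non-empty set $T$ of places of $K$ disjoint from $S$,
\[
 \Fit_{\Z_p[G]}(W_T)=\prod_{v\in T}\Nrd\big(1-\phi_vN(v)^{1-r}\big)\cdot
 \fJ_r^S .
\]
\item If $e\in\Z_p[G]$ is a central idempotent that annihilates
$\Z_p(r-1)_{G_L}$, then
\[
 e\,\Fit_{\Z_p[G]}(W)=e\,\fJ_r^S .
\]
One may take $e=1$ if $[L(\mu_p):L]$ does not divide $r-1$.
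\item For every $x\in\Ann_{\Z_p[G]}(\Z_p(r-1)_{G_L})$,
\[
 \Nrd(x)\cdot\mathcal H_p(G)\cdot\fJ_r^S\subseteq\Ann_{\Z_p[G]}(W).
\]
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:compare}, part (iii) contains
\cite[Theorem 7.13]{Ni}. Theorem \ref{thm:abelian} gives the following
consequence.

\begin{corollary}\label{cor:abelian}
If $L/\Q$ is abelian, the conclusions of Theorem \ref{thm:main} hold for
every $r>1$ and every prime $p$.
\end{corollary}

\begin{example}\label{ex:37}
Let $L=K=\Q$, $p=37$, $S=\{\infty,37\}$ and $r\equiv5\bmod36$. As $37$ does
not divide the class number of $\Q(\mu_{37})^+$, we have $W=0$, so that
$\fJ_r^S=\Z_p$. Both $H^1$ and $P^1$ are free of rank one. If Schneider's
conjecture holds, the cokernel $H^2_c$ of $H^1\to P^1$ has finite order
$c_r$. Each map $h$ that occurs in the definition of $\mathcal J_r^S$ factors
through $P^1$ and is thus divisible by $c_r$. Hence
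$\mathcal J_r^S\subseteq c_r\Z_p$. By the main conjecture of Iwasawa theory,
$c_r$ is the $p$-part of $L_p(r,\omega^{32})$, where $\omega$ is the
Teichm\"uller character. This $p$-adic $L$-function has $\lambda$-invariant
$1$ (see \cite{Wa}) and therefore exactly one zero in $\Z_p$. So $c_r$ is
finite for all but at most one $r$, and it is unbounded as $r$ varies.
\end{example}

Theorem \ref{thm:main} will be deduced from the next proposition, in which
$U=0$ is allowed.

\begin{prop}\label{prop:key}
Suppose that $\ETNC(L/K)$ holds, and let $\pi:\Lambda^n\to P^1$ have finite
cokernel. Let $x$ be a square matrix over $\Lambda$ with finite cokernel $U$,
and let $C_\pi\to C'\to U[-2]$ be an exact triangle such that $H^3(C')=0$.
\begin{enumerate}
\item The complex $C'$ is represented by a map $a:\Lambda^{k+n}\to\Lambda^k$
in degrees $1$ and $2$ with kernel $N_\pi$. For every
$\Phi:\Lambda^{k+n}\to\Lambda^n$ we have
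\[
 \Nrd(a,\Phi)\in\Nrd(\Lambda^\times)\cdot\Nrd(x)\,L_S(r)\,
 \Reg(\Phi|_{N_\pi}).
\]
\item If $\pi$ is surjective, there is an exact sequence
$0\to W\to H^2(C')\to U$, and $\Fit_\Lambda(H^2(C'))=\Nrd(x)\cdot\fJ_r^S$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $C'$ is perfect and acyclic outside degrees $1$ and $2$, with
$H^1(C')=N_\pi$ and $H^2(C')$ finite. By Lemma \ref{lem:extend} it is
represented by $a:Q\to\Lambda^k$ with $Q$ projective. Since
$Q_{\Q_p}\simeq\Q_p[G]^{k+n}$, Swan's theorem \cite[Theorem (32.1)]{CR} shows
that $Q\simeq\Lambda^{k+n}$.

Choose $\Phi_0:Q\to\Lambda^n$ which is injective on $N_\pi$. The fibre of
$\Phi_0:C'\to\Lambda^n[-1]$ is represented by $(a,\Phi_0)$, and it is an
extension of $U[-2]$ by $C_{\pi,\Phi_0}$. So Theorem \ref{thm:LTC} gives
\[
 \partial(\Nrd(a,\Phi_0))=\partial\big(L_S(r)\Reg(\Phi_0|_{N_\pi})\big)
 +\partial(\Nrd(x)),
\]
which is (i) for $\Phi_0$. An arbitrary $\Phi$ agrees with $\beta\Phi_0$ on
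$N_\pi$ for some endomorphism $\beta$ of $\Q_p[G]^n$. Then
$\Phi-\beta\Phi_0$ factors through $a$ over $\Q_p$, whence
$\Nrd(a,\Phi)=\Nrd(\beta)\Nrd(a,\Phi_0)$. In view of \eqref{eq:reg-scale}
this proves (i).

The exact sequence in (ii) comes from Proposition \ref{prop:Selmer}(ii). Now
apply (i) to $\pi_j$ and to the complex $C'\oplus\Lambda^j[-1]$, which is
represented by $a_j$. Every homomorphism $N_{\pi_j}\to\Lambda^{n+j}$ extends
to $\Lambda^{k+n+j}$ by Lemma \ref{lem:extend}(i). So the generators of
$\Fit_\Lambda(H^2(C'))$ in Lemma \ref{lem:fit} are $\Nrd(x)$ times the
generators of $\fJ_r^S$ in Remark \ref{rem:stable}, up to factors in
$\Nrd(\Lambda^\times)$. Both modules are stable under such factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a surjection $\pi:\Lambda^n\to P^1$. For (i) we let
\[
 C'=\fib\big(R\Gamma_{S\cup T}\oplus\Lambda^n[-1]\to R\Gamma_{\loc}\big),
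\]
where $R\Gamma_{\loc}$ still involves only the places above $S$. Then
$H^2(C')=W_T$, and \eqref{eq:localization} gives an exact triangle
$C_\pi\to C'\to U_T[-2]$. The group $H^3(C')$ is the cokernel of
$H^2(\cO_{L,S\cup T},\Z_p(r))\to P^2$. As $T$ is not empty, it vanishes by
\S\ref{subsec:setup}(iv) applied to $S\cup T$. So (i) follows from
Proposition \ref{prop:key}(ii), and it implies that
$\fJ_r^S\subseteq\zeta(\Q_p[G])$.

Next let $x\in\Ann_\Lambda(H^3_c)$, and assume for the moment that
$U=\Lambda/\Lambda x$ is finite. Represent $C_\pi$ by projective modules
$Q^1\to Q^2\to Q^3$. Choose $z\in Q^3$ whose class generates the cyclic group
$H^3_c$. Then $xz$ is the image of an element of $Q^2$. These two elements
define a map to $C_\pi$ from the complex $\Lambda\to\Lambda$ in degrees $2$
and $3$ given by right multiplication by $x$. We obtain a morphism
$U[-3]\to C_\pi$ which is surjective on $H^3$, and Proposition
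\ref{prop:key} applies to its cone $C'$. By \eqref{eq:fit-ann}, the ideal
$\Nrd(x)\mathcal H_p(G)\fJ_r^S$ annihilates $H^2(C')$ and hence its submodule
$W$. For an arbitrary $x\in\Ann_\Lambda(H^3_c)$ we apply this to $x+p^i$ with
$i$ large and let $i$ tend to infinity. Since $\Ann_\Lambda(W)$ is closed,
(iii) follows.

For (ii) we take $x=e+|H^3_c|(1-e)$ in the last paragraph. Then $eU=0$, so
that $eH^2(C')=eW$, and $e\Nrd(x)=e$. It remains to multiply the equality in
Proposition \ref{prop:key}(ii) by $e$.
\end{proof}

\section{Annihilators of wild kernels}\label{sec:ann}

In this section we assume that
\begin{equation}\label{eq:hyp}
 [L(\mu_p):L]\ \text{ divides none of }\ r-1,\ r,\ 2r-1 .
\end{equation}
Then $p$ is odd, $H^3_c=0$ and $H^1$ is torsion-free. The same holds for every
Galois $p$-extension $M$ of $L$. We write $H^1(M)$, $B_k(M)$, $Y(M)$ and
$\lambda_M$ for the objects attached to $M$.

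\subsection{Auxiliary primes}
We fix an injection $h\in\Hom_\Lambda(H^1,B_{r-1})$. For each $g\in G$ we fix
an abelian subgroup $A_g$ of $G$ that contains $g$, for instance
$\langle g\rangle$, and we let $F_g$ be its fixed field. Let $m\geq1$ be an
integer.

\begin{definition}
A prime $w\notin S(L)$ of $L$ is \emph{admissible} (of level $m$) if
\begin{itemize}
\item[(a)] $L_w=\Q_\ell$ for a prime $\ell\equiv1\bmod p^m$;
\item[(b)] the reduction map $H^1\to H^1(L(w),\Z/p^m(r))$ is zero, where
$L(w)$ is the residue field;
\item[(c)] every element of $L^\times$ whose valuations outside $S(L)$ are
all divisible by $p^m$ is a $p^m$-th power in $L_w$.
\end{itemize}
\end{definition}

For each admissible $w$ we fix a surjection $\psi_w:L(w)^\times\to\Z/p^m$.

\begin{lemma}\label{lem:psi}
Let $w$ be admissible, let $F$ be an intermediate field of $L/K$, and let $v$
be the prime of $F$ below $w$. There is a character $\psi:G_F\to\Z/p^m$ which
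is unramified outside $v$, is locally trivial at all places in $S(F)$, and
induces $\psi_w$ on the units of $F_v=L_w$.
\end{lemma}

\begin{proof}
Let $I$ be the id\`ele group of $F$, and let $I_0$ be the open subgroup of
id\`eles that are units outside $S(F)$. View $\psi_w$ as a character of $I_0$
via the component at $v$. Suppose that $y\in I_0$ equals $xz^{p^m}$ with
$x\in F^\times$ and $z\in I$. By (c), $x$ is a $p^m$-th power in $F_v$, and
hence so is $y_v$. So our character is defined on the image of $I_0$ in
$I/F^\times I^{p^m}$. It extends to this group because $\Z/p^m$ is
self-injective, and class field theory gives $\psi$.
\end{proof}

\subsection{Derivatives of $L$-values}\label{subsec:delta}
Let $w$ be admissible and $g\in G$. Write $A=A_g$ and $F=F_g$, and choose
$\psi$ as in Lemma \ref{lem:psi}. Let $F_\psi$ be the extension of $F$ cut
out by $\psi$, and put $M=LF_\psi$. As $v$ splits completely in $L$ and is
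totally ramified in $F_\psi$, we have $\Gal(M/F)=A\times\Gamma$, where
$\Gamma=\langle\sigma\rangle$ has order $p^m$ and $\psi(\sigma)=1$.

We have $H^1=H^1(M)^\Gamma$ and $B_{r-1}=B_{r-1}(M)^\Gamma$, compatibly with
the regulators. The quotient $H^1(M)/H^1$ is torsion-free. By Lemma
\ref{lem:extend}(i) we may thus extend $h$ to an $A\times\Gamma$-equivariant
map $h_M:H^1(M)\to B_{r-1}(M)$. For a character $\theta$ of $A\times\Gamma$
with idempotent $e_\theta$ we put
\[
 \mathcal L(\theta)=L_S(r,\theta)\cdot
 \det\big(h_M\rho^{-1}\mid e_\theta B_{r-1}(M)_{\C_p}\big).
\]
If $\theta$ is trivial on $\Gamma$, this number is non-zero and independent
of $w$. We define
\[
 \delta_w(g)=\frac1{|A|}\sum_{\chi\in\hat A}\ \sum_{1\ne\xi\in\hat\Gamma}
 \frac{\chi(g)}{\xi(\sigma)^{-1}-1}\cdot
 \frac{\mathcal L(\chi\xi)}{\mathcal L(\chi)} ,
\]
and for $y=\sum_g y_gg\in\Lambda$ we set $\delta_w(y)=\sum_g y_g\delta_w(g)$.

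\begin{theorem}\label{thm:ann}
Assume \eqref{eq:hyp}, and suppose that \eqref{eq:ETNC} holds for all finite
abelian extensions of the fields $F_g$. Let $m$ be sufficiently large. Then
the admissible primes have positive density, and the following holds for
every $y\in\Z_p[G]$.
\begin{enumerate}
\item The element $y$ annihilates $W$ if and only if $\delta_w(y)\in\Z_p$ for
all admissible $w$.
\item The set of admissible $w$ with $\delta_w(y)\in\Z_p$ has a density
$\nu(y)$ relative to the set of all admissible primes, and
\[
 |yW|=\frac{p-1}{p\,\nu(y)-\nu(py)} .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $K=\Q$, let $G$ be abelian and take $A_g=G$ for all $g$. Then the
conclusions of Theorem \ref{thm:ann} hold for all $r>1$ and $p$ that satisfy
\eqref{eq:hyp}.
\end{corollary}

\begin{proof}
Every $F_g$ equals $\Q$, so Theorem \ref{thm:abelian} applies.
\end{proof}

\subsection{Matrix coefficients of the wild kernel}
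We keep the hypotheses of Theorem \ref{thm:ann} and first specify $m$. Fix
$\eta\in\Hom_\Lambda(Y,P^1)$ with finite cokernel. For $A=A_g$ put
\[
 \Theta_A=L_S(r)\cdot\det\big((\id\oplus h)\lambda^{-1}\eta\big)
 \in\C_p[A]^\times,
\]
where the $L$-value and the determinant are formed for $L/F_g$. By
Proposition \ref{prop:compare} and Theorem \ref{thm:main} this element lies
in $\Q_p[A]^\times$. We require that $p^mH^2=0$ and that
$p^m\in\Theta_A\Z_p[A]$ for each of these groups $A$.

Put $X_i=H^1(\cO_{L,S},\Z/p^m(i))$ and $X_i^\vee=\Hom(X_i,\Z/p^m)$. Let
$w\notin S(L)$ satisfy (a), and choose a primitive $p^m$-th root of unity
$\zeta\in L_w$. We use $\zeta$ to trivialize the twists. Evaluation at the
Frobenius of $w$ then defines elements $\mathrm{ev}_{w,i}\in X_i^\vee$.

The connecting homomorphism identifies $X_r/(H^1/p^m)$ with $H^2$. So (b)
says that $\mathrm{ev}_{w,r}$ comes from a homomorphism
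\[
 f_w:H^2\to\Z/p^m .
\]
By Kummer theory, (c) says that $\mathrm{ev}_{w,1}=0$. Finally,
Artin--Verdier duality and the vanishing of $H^3_c$ give
\[
 X_{1-r}^\vee\simeq H^2_c(\cO_{L,S},\Z/p^m(r))=H^2_c/p^m
 \twoheadrightarrow W ,
\]
and we let $u_w\in W$ be the image of $\mathrm{ev}_{w,1-r}$.

\begin{prop}\label{prop:congruence}
For each admissible $w$ there is a unit $c_w\in\Z_p^\times$ such that for all
$g\in G$ we have $\delta_w(g)\in\Q_p$ and
\[
 \delta_w(g)\equiv c_w\,p^{-m}f_w(gu_w)\pmod{\Z_p}.
\]
\end{prop}

\begin{proof}
We use the notation of \S\ref{subsec:delta}, and put $R=\Z_p[A]$,
$R'=R[\Gamma]$ and $\varepsilon=\sigma-1$. Signs written as $\pm$ depend only
on conventions and not on $g$.

\emph{Step 1: the complexes.} The places in $S(F)$ split completely in
$F_\psi$. After choosing a place of $F_\psi$ above each of them, we obtain
$Y(M)$ and the local complexes of $M$ at $S$ from those of $L$ by applying
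$\otimes_RR'$. Put $\eta_M=\eta\otimes1$. Let $C_M^{\str}$ be the complex
$C_{\eta_M}$ of \S\ref{subsec:Selmer} for the extension $M/F$ and the set
$S(F)\cup\{v\}$. Define $C_M^{\rel}$ in the same way, but omit the summand
$R\Gamma_v(M)=\bigoplus_{w'\mid v}R\Gamma(M_{w'},\Z_p(r))$ of the local
complex. We get an exact triangle of perfect complexes of $R'$-modules
\begin{equation}\label{eq:str-rel}
 R\Gamma_v(M)[-1]\to C_M^{\str}\to C_M^{\rel}.
\end{equation}
The complex $C_M^{\rel}$ is acyclic outside degrees $1$ and $2$. As in
\eqref{eq:N}, the module $H^1(C_M^{\rel})$ maps to $H^1(M)$ and contains
$B_r(M)$ with torsion-free quotient. By Lemma \ref{lem:extend} there are a
retraction $s$ onto $B_r(M)$ and a morphism $C_M^{\rel}\to Y(M)[-1]$ that
induces $(s,h_M)$.

Applying $\otimes^{\mathbb L}_{R'}R$, we obtain the analogous complexes
$C^{\str}$ and $C^{\rel}$ for $L$. They are the Selmer complexes with the
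zero and the full local condition at $v$. The unramified condition lies in
between and gives $C_\eta$. So we have morphisms
\[
 C^{\str}\to C_\eta\to C^{\rel}\to Y[-1].
\]
On projective $R'$-modules the norm identifies $\Gamma$-coinvariants with
$\Gamma$-invariants. Hence the last arrow induces the restriction of
$(s,h_M)$, whose components are a retraction onto $B_r$ and the map $h$. Let
$D_M$, $D^{\str}$ and $D$ be the fibres of $C_M^{\str}\to Y(M)[-1]$,
$C^{\str}\to Y[-1]$ and $C_\eta\to Y[-1]$. Then
$D_M\otimes_{R'}^{\mathbb L}R=D^{\str}$, and there is an exact triangle
\begin{equation}\label{eq:D-triangle}
 D^{\str}\to D\to\bigoplus_{w'\mid v}R\Gamma(L(w'),\Z_p(r)),
\end{equation}
where the second arrow is restriction to the residue fields.

\emph{Step 2: their determinants.} We apply Proposition \ref{prop:key}(i)
with $U=0$, and Lemma \ref{lem:special}, to $L/F$ and to $M/F$. They show
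that $D$ is represented by a matrix $b:R^k\to R^k$ with
$\det b\in\Theta_AR^\times$, and that $D_M$ is represented by a square matrix
whose determinant is a unit of $R'$ times
\[
 \Theta_M=L_{S\cup\{v\}}(r)\cdot
 \det\big((\id\oplus h_M)\lambda_M^{-1}\eta_M\big).
\]
The last determinant is the product of $\det(h_M\rho^{-1})$ and
$\det(\iota\exp^{-1}\eta_M)$. The places chosen above $p$ and those chosen
above $\infty$ give two identifications of $M\otimes_\Q\C_p$ with
$(L\otimes_\Q\C_p)\otimes_RR'$. For each embedding $\tau:F\to\C_p$ they
differ by an element of $\Gamma$ on the summand $M\otimes_{F,\tau}\C_p$,
which is free of rank one over $\C_p[A\times\Gamma]$. So
$\det(\iota\exp^{-1}\eta_M)$ equals $\det(\iota\exp^{-1}\eta)$ times an
element of $\Gamma$. We divide $\Theta_M$ by this element. Then
$\Theta_M\in R'$ maps to $(1-\ell^{-r})\Theta_A$ in $R$, and
\[
 \frac{(\chi\xi)(\Theta_M)}{\chi(\Theta_A)}
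 =\frac{\mathcal L(\chi\xi)}{\mathcal L(\chi)}\qquad(\xi\neq1).
\]
Let $\mathcal D:R'\to R$ be the $R$-linear map given by
\[
 \mathcal D(\sigma^i)=\sum_{\xi\ne1}\frac{\xi(\sigma)^i}{\xi(\sigma)^{-1}-1}
 =i-\frac{p^m-1}2\qquad(0\le i<p^m).
\]
Then $\delta_w(g)$ is the coefficient of $g^{-1}$ in
$\mathcal D(\Theta_M)/\Theta_A\in\Q_p[A]$. The image of $\Theta_M$ in $R$ is
divisible by $p^m$, and so
$\Theta_M=\varepsilon\,\mathcal D(\Theta_M)$ in the ring
$R'/(p^m,\varepsilon^2)=(R/p^m)[\varepsilon]/(\varepsilon^2)$.

\emph{Step 3: the first order term.} The third complex in
\eqref{eq:D-triangle} is represented by $\ell^r-1:R\to R$ in degrees $0$ and
$1$. Here we take as a basis a generator of $\Z_p(r)$ at $w$ that lifts
$\zeta^{\otimes r}$. The map from $D$ is given by some $f:R^k\to R$ in degree
$1$. So $D^{\str}$ is represented by the matrix
$\left(\begin{smallmatrix}b&0\\ f&\ell^r-1\end{smallmatrix}\right)$. This
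representative lifts to one of $D_M$. Indeed, it is the direct sum of a
minimal complex and an identity map, and a minimal representative of $D_M$
reduces to a minimal one of $D^{\str}$ because $\varepsilon$ lies in the
radical of $R'$. Modulo $(p^m,\varepsilon^2)$ the lift has the form
\[
 \begin{pmatrix}b+\varepsilon b'&\varepsilon u\\
 f+\varepsilon f'&\varepsilon t\end{pmatrix},\qquad u\in R^k,\ t\in R,
\]
and the determinant of this matrix is $\varepsilon\det(b)(t-fb^{-1}u)$. On
the other hand, the lift has determinant $\upsilon\Theta_M$ with
$\upsilon\in(R')^\times$. Reducing modulo $\varepsilon$, we see that the
image $\bar\upsilon$ of $\upsilon$ in $R$ satisfies
$\bar\upsilon\,\Theta_A=\ell^r\det b$. It follows that
$\mathcal D(\Theta_M)\equiv\Theta_A(t-fb^{-1}u)$ modulo $p^m$. Since
$p^m\in\Theta_AR$, we get
\begin{equation}\label{eq:logder}
 \mathcal D(\Theta_M)/\Theta_A\equiv-fb^{-1}u\pmod R .
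\end{equation}

\emph{Step 4: the vector $u$.} A perfect complex $C$ of $R'$-modules, with
$\bar C=C\otimes^{\mathbb L}_{R'}R/p^m$, has natural Bockstein maps
$H^i(\bar C)\to H^{i+1}(\bar C)$ that come from the sequence
\[
 0\to R/p^m\stackrel{\varepsilon}{\longrightarrow}R'/(p^m,\varepsilon^2)
 \to R/p^m\to0 .
\]
For $C=D_M$, the class of the last basis vector in $H^1(D^{\str}/p^m)$ is
sent to the class of $(u,t)$. Now $D_M$ is defined by a morphism that factors
through $C_M^{\rel}$, so the first arrow in \eqref{eq:str-rel} lifts to
$R\Gamma_v(M)[-1]\to D_M$. Under this map the class of the last basis vector
is the image of $\pm\zeta^{\otimes r}\in H^0(L_w,\Z/p^m(r))$. Modulo
$(p^m,\varepsilon^2)$, the group $G_{L_w}$ acts on the coefficients of
$R\Gamma_v(M)$ by $1\pm\psi\varepsilon$. So the Bockstein map of
$R\Gamma_v(M)$ sends $\zeta^{\otimes r}$ to
$\pm\psi\otimes\zeta^{\otimes r}$. It follows that the image of $u$ under
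$H^2(D)\to H^2=H^2/p^m$ is the image of $\pm\psi\otimes\zeta^{\otimes r}$
under the natural maps
\[
 H^1(L_w,\Z/p^m(r))\to H^2_c(\cO_{L,S},\Z/p^m(r))\to H^2 .
\]
By the compatibility of local and global duality, the element in the middle
group is the functional that sends $z\in X_{1-r}$ to
$\pm\mathrm{inv}_w(z\cup\psi\otimes\zeta^{\otimes r})$. Since $z$ is
unramified at $w$, the class $z\otimes\zeta^{\otimes r}$ is the Kummer class
of a unit of $L_w$, and the invariant is $\pm\psi_w$ of that unit. So the
functional is $c\cdot\mathrm{ev}_{w,1-r}$ for a unit $c$ that depends only on
$\psi_w$ and $\zeta$. Thus $u$ maps to $cu_w$ in $H^2$.

\emph{Step 5: conclusion.} The vector $p^mb^{-1}u$ lies in $R^k$. It defines
a class in $H^1(D/p^m)$ which the connecting homomorphism sends to the class
of $u$ in $H^2(D)$. Its image $z\in X_r$ is therefore a preimage of
$cu_w\in H^2$. The element $f(p^mb^{-1}u)$ of
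$R/p^m=\bigoplus_{w'\mid v}H^1(L(w'),\Z/p^m(r))$ is the restriction of $z$ to
the residue fields. Its coefficient at $g^{-1}$ is
$\mathrm{ev}_{w,r}(gz)=c\,f_w(gu_w)$. Together with \eqref{eq:logder} this
proves the proposition with $c_w=-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ann}]
Put $L_m=L(\mu_{p^m})$ and fix a primitive $p^m$-th root of unity in $L_m$.
Evaluation of cocycles gives a homomorphism
\[
 \mathrm{ev}:G_{L_m}\to X_r^\vee\oplus X_{1-r}^\vee\oplus X_1^\vee .
\]
We claim that it is surjective. Let $\Delta$ be the prime-to-$p$ part of
$\Gal(L_m/L)$. It is cyclic of order $[L(\mu_p):L]$ and acts on $\Z/p^m(i)$
by $\omega^i$. By \eqref{eq:hyp}, the characters $\omega^r$, $\omega^{1-r}$
and $\omega$ of $\Delta$ are non-trivial and pairwise distinct. As they are
non-trivial, $H^1(\Gal(L_m/L),\Z/p^m(i))$ vanishes for $i\in\{r,1-r,1\}$. So
$X_i$ injects into $\Hom(G_{L_m},\Z/p^m)$, and each component of
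$\mathrm{ev}$ is surjective. Conjugation by $\Delta$ acts on the three
components by the three distinct characters. Hence the image of $\mathrm{ev}$
is the direct sum of its projections, and the claim follows.

Let $\mathfrak P$ be a prime of $L_m$ outside $S(L_m)$ with completion
$\Q_\ell$, and let $w$ be the prime of $L$ below it. The Frobenius of
$\mathfrak P$ maps to
$(\mathrm{ev}_{w,r},\mathrm{ev}_{w,1-r},\mathrm{ev}_{w,1})$, and $w$ is
admissible if and only if this triple lies in
$\Hom(H^2,\Z/p^m)\oplus X_{1-r}^\vee\oplus0$. By Chebotarev's theorem such
primes $\mathfrak P$ have positive density, and the pairs $(f_w|_W,u_w)$
attached to them are equidistributed in $\Hom(W,\Z/p^m)\times W$. There are
exactly $[L_m:L]$ primes $\mathfrak P$ above each admissible $w$.

By Proposition \ref{prop:congruence} we have $\delta_w(y)\in\Z_p$ if and only
if $f_w(yu_w)=0$. This proves (i), and it shows that $\nu(y)$ is the
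proportion of pairs $(f,u)$ with $f(yu)=0$. Fix $u$, and let $p^k$ be the
order of $yu$. The proportion of $f$ with $f(yu)=0$ is $p^{-k}$. The
proportion with $f(pyu)=0$ is $p^{1-k}$ if $k\ge1$, and it is $1$ if $k=0$.
Averaging over $u$, we find
\[
 p\,\nu(y)-\nu(py)=(p-1)\,\frac{|\{u\in W\mid yu=0\}|}{|W|}
 =\frac{p-1}{|yW|}.\qedhere
\]
\end{proof}

\end{document}
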